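# Sharp gap theorems for Liouville's equation in every connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_3$ be the first global coefficient in the boundary expansion of the hyperbolic metric of a plane domain. We prove an exact formula for its integral over each boundary curve. The formula gives a sharp Penrose-type inequality, with rigidity, which strengthens the gap theorem of Shen and Wang and extends Wu's doubly connected result to every connectivity. For the integral over the whole boundary we find the optimal gap constant, which is $32.97\ldots$ in place of $4$. We also find three terms of the asymptotic expansion of the optimal constant for $k$ boundary curves. Finally, we extend the Penrose-type inequality to complete metrics of curvature at least $-1$.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded $C^{3,\alpha}$ domain, $0<\alpha<1$, with boundary curves $\sigma_1,\dots,\sigma_k$, where $\sigma_1$ is the outer curve. Let $u$ solve $\Delta u=e^{2u}$ in $\Omega$ with $u=\infty$ on $\partial\Omega$, and put $v=e^{-u}$. Then $v^{-2}|dz|^2$ is the complete metric of curvature $-1$ on $\Omega$. Along each inner normal,
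$$v=d-\tfrac12\kappa d^2+c_3d^3+o(d^3).\tag{1}$$
Here $d$ is the distance to $\partial\Omega$, and $\kappa$ is the curvature of $\partial \Omega$, positive for a disc. Let $s$ denote arc length and set
$$L_i=\int_{\sigma_i}ds,\qquad M_i=-6\int_{\sigma_i}c_3\,ds,$$
$$Q(\Omega)=\frac1{4\pi^2}\Big(\sum_iL_i\Big)\Big(\sum_iM_i\Big)=-\frac{3}{2\pi^2}\int_{\partial\Omega}ds\int_{\partial\Omega}c_3\,ds .$$
We drop the index when one curve $\sigma$ is fixed. A *round annulus* is a domain bounded by two concentric circles. A doubly connected domain has *modulus* $m$ if it is conformally equivalent to $\{1<|z|<e^m\}$.

### Previous results

Shen [S] proved the following. The published version is the paper of Shen and Wang [SW], which also contains results of positive mass type.

* **Rigidity.** $M_i\ge0$, with equality only if $\Omega$ is a disc.
* **Gap.** If $k\ge2$, then $L_iM_i>4\pi^2$ for every $i$.
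* **Total gap.** If $k\ge2$, then $Q(\Omega)>k^2$.

Wu [W] introduced the infimum of the normalized integral over a conformal class and computed it for doubly connected domains. In our notation, his sharp bound for $k=2$ and modulus $m$ is
$$L_1M_1\ge4\pi^2(1+\pi^2/m^2),\tag{2}$$
and he determined the equality case. These are the best previous results known to me.

### New results

If $k\ge2$, each $\sigma_i$ is freely homotopic to a unique closed hyperbolic geodesic $\gamma_i\subset\Omega$. Let $\ell_i>0$ be its hyperbolic length.

**Theorem 1.** *Let $\sigma$ be any boundary curve of $\Omega$, and let $\bar\kappa=\pm2\pi/L$ be the mean value of $\kappa$ on $\sigma$.*

*(a) If $k\ge2$, there is a positive $C^2$ function $p$ on $\sigma$, with $\int_\sigma p\,ds=1$, such that*
$$LM=4\pi^2+\ell^2+L\int_\sigma\Big[(\kappa-\bar\kappa)^2+\Big(\frac{p'}{p}\Big)^2+\ell^2\Big(p-\frac1L\Big)^2\Big]ds.\tag{3}$$
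*In particular,*
$$LM\ \ge\ L\int_\sigma\kappa^2ds+\ell^2\ \ge\ 4\pi^2+\ell^2 .\tag{4}$$
*Moreover, $LM=4\pi^2+\ell^2$ if and only if $\Omega$ is a round annulus.*

*(b) For every $k\ge2$ and $\ell_0>0$, there is a sequence of domains with $k$ boundary curves for which $\ell\to\ell_0$ and $LM\to4\pi^2+\ell_0^2$.*

*(c) If $k=1$, then $M\ge\int_\sigma(\kappa-\bar\kappa)^2ds$.*

Part (c) is a quantitative form of Shen's rigidity theorem. For $k=2$ we have $\ell=2\pi^2/m$, so (4) contains (2) and adds a term controlling the shape of $\sigma$.

For $k\ge3$, (4) cannot be obtained from (2) by filling in holes. For example, remove from the unit disc two discs of radius $\epsilon$ centred at fixed points $z_2,z_3$. As $\epsilon\to0$, comparison with doubly connected domains gives only $L_1M_1\ge4\pi^2+o(1)$. But $\gamma_1$ surrounds both points, so $\ell_1$ is at least twice their hyperbolic distance in the unit disc. That distance can be arbitrarily large.

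Next we turn to the total integral. Put
$$q(m)=4\Big(1+\frac{\pi^2}{m^2}\Big)\cosh^2\frac m2 .$$
The function $\log q$ is strictly convex on $(0,\infty)$ and tends to $\infty$ at both ends. Let $m_*$ be its minimum point and let $q_*=q(m_*)$. Numerically, $m_*\approx1.937$ and $q_*\approx32.97$.

**Theorem 2.** *If $\Omega$ is doubly connected with modulus $m$, then $Q(\Omega)\ge q(m)$, with equality exactly for round annuli. For every $k\ge2$,*
$$Q(\Omega)\ge\big(\sqrt{q_*}+k-2\big)^2 .\tag{5}$$
*Hence $Q(\Omega)<q_*$ implies that $\Omega$ is simply connected. The constant $q_*$ is optimal: the multiply connected domains with $Q=q_*$ are exactly the round annuli of modulus $m_*$.*

Let $q_k$ be the infimum of $Q$ over domains with $k$ boundary curves. By (5), the bound $q_k\ge k^2$ is never sharp. The next theorem determines the true size of the excess. For $\delta>0$ put
$$\Phi(\delta)=\min_{x>0}\Big(1+\frac{\pi^2}{x^2}\Big)(1+\delta e^x).$$

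**Theorem 3.** *For $k\ge3$ and $n=k-1$,*
$$n^2\,\Phi\Big(\frac1{24\sqrt n}\Big)\le q_k\le n^2\,\Phi\Big(\frac{11}{\sqrt n}\Big).\tag{6}$$
*Consequently, as $k\to\infty$,*
$$q_k=k^2\left(1+\frac{4\pi^2}{\log^2k}+\frac{48\pi^2\log\log k}{\log^3k}+O\Big(\frac1{\log^3k}\Big)\right).\tag{7}$$

Finally, (4) remains true when Liouville's equation is replaced by the inequality $\Delta u\le e^{2u}$.

**Theorem 4.** *Let $k\ge2$ and let $\sigma$ be a $C^\infty$ boundary curve of $\Omega$. Let $g=w^{-2}|dz|^2$ be a smooth complete metric on $\Omega$ with Gauss curvature at least $-1$. Suppose that $w$ is $C^3$ up to $\sigma$, with $w=d-\frac12\kappa d^2+c\,d^3+o(d^3)$ there. Let $\ell_g$ be the infimum of the $g$-lengths of closed curves in $\Omega$ freely homotopic to $\sigma$. Then*
$$-6L\int_\sigma c\,ds\ \ge\ L\int_\sigma\kappa^2ds+\ell_g^2\ \ge\ 4\pi^2+\ell_g^2 .$$

We do not determine $q_k$ exactly for $k\ge3$, and we do not study equality in Theorem 4.

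### Related ideas

Comparison with annuli comes from [S]. The use of a conformal cylinder coordinate and Fourier series in the doubly connected case goes back to [W].

The function $-6c_3-\kappa^2$ plays the role of the mass aspect function of $(2+1)$-dimensional gravity. Its Schwarzian transformation law, its minimization, and its relation to Hill's equation are known there; see Chruściel and Wutte [CW] and their references. These ideas underlie (3) and the proof of Theorem 4. A Penrose-type inequality is proved in [CW, §4] assuming that global coordinates with $g=f^{-1}dr^2+r^2d\varphi^2$ exist outside a closed geodesic. Theorem 4 needs no such assumption.

## 2. A formula for $M$

We use four standard facts.

**Comparison.** If $\Omega\subset\Omega'$, then $v\le v'$ by the Schwarz–Pick lemma. If the two domains share a boundary curve, (1) gives $M\ge M'$ on that curve.

**Funnels** [Bo, Ch. 2]. Let $k\ge2$. The geodesic $\gamma_i$ is simple, and together with $\sigma_i$ it bounds a ring domain $U_i\subset\Omega$, called a funnel. If $k\ge3$, the funnels have disjoint closures. Their complement in $\Omega$, the core, is a compact surface with geodesic boundary.

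Write
$$Z_\tau=\{\zeta=t+i\theta:\ 0<t<\tau\}/2\pi i\mathbb Z .$$
Fix $\sigma$ and put
$$a=\frac{\ell}{2\pi},\qquad m=\frac\pi a=\frac{2\pi^2}{\ell}.$$
The cover of $\Omega$ associated with the cyclic group generated by $\gamma$ is the cylinder $Z_m$, with hyperbolic metric $a|d\zeta|/\sin at$ and closed geodesic $\{t=m/2\}$. Thus there is a holomorphic covering $F:Z_m\to\Omega$ which maps $Z_{m/2}$ conformally onto the funnel $U$ and satisfies
$$v(F(\zeta))=|F'(\zeta)|\,\frac{\sin at}{a}.$$
For $k=2$, $F$ is a conformal equivalence and $m$ is the modulus of $\Omega$.

If $k=1$, we instead take a Riemann map $f$ from the unit disc onto $\Omega$ and set $F(\zeta)=f(e^{-\zeta})$. Then $v(F(\zeta))=|F'(\zeta)|\sinh t$. In all cases,
$$v(F(\zeta))=|F'(\zeta)|\Big(t-\frac b6t^3+O(t^5)\Big),\qquad b=\begin{cases}a^2,&k\ge2,\\-1,&k=1.\end{cases}\tag{8}$$

**Boundary regularity.** By the Kellogg–Warschawski theorem [P, Theorems 3.5 and 3.6], a conformal map of the disc onto a $C^{3,\alpha}$ Jordan domain is $C^{3,\alpha}$ up to the boundary, with nonvanishing derivative. The same holds for $F$ at $t=0$. To see this, map the component of $\widehat{\mathbb C}\setminus\sigma$ containing $\Omega$ to a disc and use Schwarz reflection. In particular, $\theta\mapsto F(i\theta)$ is a regular parametrization of $\sigma$.

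**Collars** [Bu, Theorem 4.1.1]. On a closed oriented hyperbolic surface, disjoint simple closed geodesics of lengths $\ell_i$ have pairwise disjoint embedded tubular neighbourhoods of half-widths $w_i$, where $\sinh w_i\,\sinh(\ell_i/2)=1$.

On $t=0$ define
$$\lambda=|F'|,\qquad H=\frac{F''}{F'}=A+iB,\qquad p=\frac1{2\pi\lambda},$$
with $A,B$ real. Since $ds=\lambda\,d\theta$, we have $\int_\sigma p\,ds=1$. A prime on $p$ denotes $d/ds$.

**Lemma 5.** *For every $k\ge1$,*
$$M=\int_0^{2\pi}\frac{|H|^2+b}{\lambda}\,d\theta=\int_\sigma\Big[\kappa^2+\Big(\frac{p'}p\Big)^2+4\pi^2b\,p^2\Big]ds.\tag{9}$$

*Proof.* Fix a point of $\sigma$. After a shift of $\theta$ and a rigid motion of $\Omega$, we may assume that the point is $F(0)=0$ and that $F'(0)=\lambda>0$. The inner normal is then the positive real axis. With all coefficients evaluated at $0$,
$$\frac{F(\zeta)}\lambda=\zeta+\frac H2\zeta^2+\frac{H'+H^2}{6}\zeta^3+o(|\zeta|^3),$$
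$$\log\frac{|F'(\zeta)|}\lambda=\operatorname{Re}\Big(H\zeta+\frac{H'}2\zeta^2\Big)+o(|\zeta|^2).$$
Let $\zeta=t+i\theta$ be the point near $0$ with $F(\zeta)=d>0$. The equation $\operatorname{Im}F(\zeta)=0$ gives $\theta=-\frac12Bt^2+O(t^3)$. Put $D=\operatorname{Re}H'$. Substituting and using (8), we get
$$\frac d\lambda=t+\frac A2t^2+\frac{D+A^2+2B^2}{6}\,t^3+o(t^3),$$
$$\frac v\lambda=t+At^2+\Big(\frac{D+A^2+B^2}{2}-\frac b6\Big)t^3+o(t^3).$$
Eliminating $t$ gives
$$\frac v\lambda=\frac d\lambda+\frac A2\Big(\frac d\lambda\Big)^2+\frac{2D-A^2+B^2-b}{6}\Big(\frac d\lambda\Big)^3+o(d^3).$$
Comparing with (1), we find at every point of $\sigma$ that
$$\kappa=-A/\lambda,\qquad -6c_3\lambda^2=A^2-B^2+b-2D.$$
By the Cauchy–Riemann equations, $D=B_\theta$ and $\lambda_\theta=-B\lambda$. Therefore
$$-6c_3\lambda=\frac{A^2+B^2+b}{\lambda}-2\Big(\frac B\lambda\Big)_\theta .$$
Integrating in $\theta$ gives the first equality in (9). The second follows from $A/\lambda=-\kappa$, $B/\lambda=p'/p$ and $1/\lambda=2\pi p$. ∎

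For a boundary circle of radius $r$ of a round annulus of modulus $m$, we can take $F=z_0+re^{\pm\zeta}$. Then (9) gives
$$M=\frac{2\pi}{r}\Big(1+\frac{\pi^2}{m^2}\Big).\tag{10}$$

## 3. Proof of Theorem 1

**(a)** Here $4\pi^2b=\ell^2$. Since $\int\kappa\,ds=\pm2\pi$ and $\int p\,ds=1$,
$$L\int\kappa^2=4\pi^2+L\int(\kappa-\bar\kappa)^2,\qquad L\int p^2=1+L\int(p-1/L)^2 .$$
So (9) gives (3), and (4) follows.

Suppose $LM=4\pi^2+\ell^2$. Then $\kappa$ and $p$ are constant, so $\theta\mapsto F(i\theta)$ traverses a circle once at constant speed. Hence $F(i\theta)=z_0+Ce^{\pm i\theta}$ for some constants $z_0$ and $C\neq 0$. The holomorphic function $F(\zeta)-z_0-Ce^{\pm\zeta}$ vanishes on $t=0$. By reflection and the identity theorem it vanishes on all of $Z_m$. Thus $\Omega=F(Z_m)$ is a round annulus. The converse follows from (10).

**(b)** Let $m_0=2\pi^2/\ell_0$. From $\{1<|z|<e^{m_0}\}$ remove $k-2$ disjoint closed discs lying in $\{e^{m_0-\epsilon}<|z|<e^{m_0}\}$, and let $\sigma$ be the unit circle. The Schwarz–Pick lemma gives $\ell\ge\ell_0$. By (4) and comparison with $\{1<|z|<e^{m_0-\epsilon}\}$,
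$$4\pi^2+\ell_0^2\le4\pi^2+\ell^2\le LM\le4\pi^2\Big(1+\frac{\pi^2}{(m_0-\epsilon)^2}\Big).$$
Now let $\epsilon\to0$.

**(c)** By (9) with $b=-1$, it suffices to show that
$$\int_\sigma\Big[\Big(\frac{p'}p\Big)^2-4\pi^2p^2\Big]ds\ge-\frac{4\pi^2}L.\tag{11}$$
This inequality is known; it is attributed to Schwartz in [CW, §3.1]. We include a short proof.

Let $p_-=\min p$, $p_+=\max p$ and $P(x)=(x-p_-)(p_+-x)$. The function $p$ takes each value in $(p_-,p_+)$ at least twice. Hence
$$\int_\sigma\Big[\Big(\frac{p'}p\Big)^2+4\pi^2P(p)\Big]ds\ge4\pi\int_\sigma\frac{\sqrt{P(p)}}{p}\,|p'|\,ds\ge8\pi\int_{p_-}^{p_+}\frac{\sqrt{P(x)}}x\,dx .$$
The last expression equals $4\pi^2(p_-+p_+-2\sqrt{p_-p_+})$. Also,
$$\int_\sigma P(p)\,ds=-\int_\sigma p^2ds+p_-+p_+-Lp_-p_+ .$$
So the left side of (11) is at least $4\pi^2(Lp_-p_+-2\sqrt{p_-p_+})$, which is at least $-4\pi^2/L$. ∎

## 4. The mean radius and the proof of Theorem 2

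To estimate $Q$ we must relate the sizes of different boundary curves. For $k\ge2$, define the *mean radius* $\rho$ of $\sigma$ by
$$\log\rho=\frac1{2\pi}\int_0^{2\pi}\log\lambda\,d\theta .$$

**Lemma 6.** *For every boundary curve,*
$$L\ge2\pi\rho,\qquad M\ge\frac{2\pi}\rho\Big(1+\frac{\pi^2}{m^2}\Big).\tag{12}$$
*If $\sigma$ is an inner boundary curve, then*
$$\frac1{2\pi}\int_0^{2\pi}\log|F'(t+i\theta)|\,d\theta=\log\rho+t\qquad(0\le t<m).\tag{13}$$
*If in addition $F$ is injective on $Z_\tau$, then $F(Z_\tau)$ has Euclidean area at least $\pi\rho^2(e^{2\tau}-1)$.*

*Proof.* Jensen's inequality gives $L=\int\lambda\,d\theta\ge2\pi\rho$ and $\int\lambda^{-1}d\theta\ge2\pi/\rho$.

The curve $\theta\mapsto F(i\theta)$ has $\Omega$ on its right. By the theorem of turning tangents, $F'(i\theta)$ has winding number $+1$ about $0$ for an inner curve, and $-1$ for the outer curve. So a continuous branch $G(\theta)=F'(i\theta)^{-1/2}$ satisfies $G(\theta+2\pi)=-G(\theta)$. Its Fourier frequencies lie in $\frac12+\mathbb Z$, and therefore
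$$\int_0^{2\pi}\frac{|H|^2}\lambda\, d\theta=4\int_0^{2\pi}|G_\theta|^2d\theta\ge\int_0^{2\pi}|G|^2d\theta=\int_0^{2\pi}\frac{d\theta}\lambda .$$
Together with (9) and $b=\pi^2/m^2$, this proves (12).

For an inner curve, $e^{-\zeta}F'(\zeta)$ has no zeros and has winding number zero. It thus has a single-valued holomorphic logarithm on $Z_m$, whose mean over the circle $\{t=\text{const}\}$ does not depend on $t$. This proves (13).

By (13) and Jensen's inequality, $\int_0^{2\pi}|F'(t+i\theta)|^2d\theta\ge2\pi\rho^2e^{2t}$. Integrating over $0<t<\tau$ gives the area bound. ∎

*Proof of Theorem 2.* Let $k=2$. If $F$ is the map associated with $\sigma_2$, then $F(m-\zeta)$ is the map associated with $\sigma_1$. Letting $t\to m$ in (13) gives $\rho_1=e^m\rho_2$. By (12),
$$Q\ge\Big(1+\frac{\pi^2}{m^2}\Big)(\rho_1+\rho_2)\Big(\frac1{\rho_1}+\frac1{\rho_2}\Big)=q(m).$$
Equality forces equality in both parts of (12). Then $L_iM_i=4\pi^2+\ell_i^2$, so $\Omega$ is a round annulus by Theorem 1. The converse follows from (10).

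Now let $k\ge3$. Fill in the holes bounded by $\sigma_3,\dots,\sigma_k$. Comparison and the case $k=2$ give $(L_1+L_2)(M_1+M_2)\ge4\pi^2q_*$. By the Cauchy–Schwarz inequality and (4),
$$2\pi\sqrt Q\ge\sqrt{(L_1+L_2)(M_1+M_2)}+\sum_{i\ge3}\sqrt{L_iM_i}>2\pi\big(\sqrt{q_*}+k-2\big).$$
This proves (5), and the remaining assertions follow. ∎

## 5. Proof of Theorem 3

### The lower bound

Let $k\ge3$, $m_i=2\pi^2/\ell_i$ and $\tau_i=\max(m_i/2,\ m_i-\pi)$. We claim that each $F_i$ is injective on $Z_{\tau_i}$ and that the images are pairwise disjoint.

Apply the collar theorem to the double of the core. It shows that the funnels, each extended into the core by a half-collar of width $w_i$, are embedded and pairwise disjoint. In $Z_m$, the circle $\{t=\tau\}$ with $\tau>m/2$ lies at distance $w$ from the closed geodesic, where $\sinh w=\cot\big(a(m-\tau)\big)$. So the extended funnel is the injective image of $Z_\tau$, where $\tau>m/2$ and
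$$a(m-\tau)=\arctan\sinh(\ell/2)<\ell/2=\pi a .$$
Thus $\tau>m-\pi$, which proves the claim.

Put $R=L_1/2\pi$. By the isoperimetric inequality, $\Omega$ has area at most $\pi R^2$. Lemma 6 therefore gives
$$\sum_{i=2}^k\rho_i^2\,(e^{2\tau_i}-1)\le R^2.\tag{14}$$

For $i\ge2$ set $x_i=\max(m_i,\pi)$ and $r_i=\rho_im_i/x_i\le\rho_i$. We claim that
$$\frac{1+\pi^2/m_i^2}{\rho_i}\ge\frac{1+\pi^2/x_i^2}{r_i},\qquad \rho_i^2(e^{2\tau_i}-1)\ge\frac{r_i^2e^{2x_i}}{24^2}.\tag{15}$$

* Suppose $m_i\ge\pi$. The first inequality is an equality. For the second, $\tau_i\ge\pi/2$ and $\tau_i\ge m_i-\pi$ give $e^{2\tau_i}-1\ge(1-e^{-\pi})e^{-2\pi}e^{2m_i}$, and $e^{2\pi}/(1-e^{-\pi})<24^2$.
* Suppose $m_i<\pi$. The first inequality reads $m_i/\pi+\pi/m_i\ge2$. For the second, $\rho_i^2(e^{m_i}-1)\ge\rho_i^2m_i^2=\pi^2r_i^2$, and $e^{2\pi}<24^2$.

Let $r$ be the geometric mean of $r_2,\dots,r_k$, and let $x$ be the arithmetic mean of $x_2,\dots,x_k$. By (14), (15) and the arithmetic–geometric mean inequality, $R\ge\sqrt n\,re^x/24$. Hence, by (12),
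$$\frac1{2\pi}\sum_{i=1}^kL_i\ge R+\sum_{i=2}^kr_i\ge nr\Big(1+\frac{e^x}{24\sqrt n}\Big).$$
The function $\log(1+\pi^2/x^2)$ is convex on $(0,\infty)$, because its derivative $-2\pi^2/(x^3+\pi^2x)$ is increasing. Using $M_1>0$, (12) and (15), we get
$$\frac1{2\pi}\sum_{i=1}^kM_i\ge\frac nr\prod_{i=2}^k\Big(1+\frac{\pi^2}{x_i^2}\Big)^{1/n}\ge\frac nr\Big(1+\frac{\pi^2}{x^2}\Big).$$
Multiplying the last two displays proves the lower bound in (6).

### The upper bound

Fix $x>0$ and let $j=\lceil\sqrt n\,\rceil$. Then $j^2\le2\big((j-1)^2+1\big)\le2n$. A square of side $2je^x$ centred at $0$ contains $n$ disjoint open discs $B(z_i,e^x)$, $2\le i\le k$, and lies in $\{|z|\le2\sqrt n\,e^x\}$. Put
$$R=2\sqrt n\,e^{x+1},\qquad\Omega=B(0,R)\setminus\bigcup_{i=2}^k\overline{B(z_i,1)} .$$
This domain contains the annuli $\{1<|z-z_i|<e^x\}$ and $\{R/e<|z|<R\}$. Comparison and (10) give
$$Q\le(n+R)\Big(n\Big(1+\frac{\pi^2}{x^2}\Big)+\frac{1+\pi^2}R\Big).$$
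For $n\ge2$,
$$(1+\pi^2)\frac{n+R}{R}\le11\Big(1+\frac{\sqrt n}{2e}\Big)\le5n^{3/2}.$$
Therefore
$$Q\le n^2\Big(1+\frac{\pi^2}{x^2}\Big)\Big(1+\frac{(2e+5)e^x}{\sqrt n}\Big).$$
Since $2e+5<11$ and $x>0$ was arbitrary, (6) follows.

### The asymptotic expansion

Let $T=\log(1/\delta)$ be large and put $x_0=T-3\log T\ge T/2$. Then $\delta e^x=T^{-3}e^{x-x_0}$. Taking $x=x_0$ gives
$$\Phi(\delta)\le1+\pi^2/x_0^2+O(T^{-3}).$$
For $x\le x_0$, the function being minimized is at least $1+\pi^2/x_0^2$. For $x=x_0+y$ with $y\ge0$, the convexity of $x^{-2}$ shows that it is at least
$$1+\frac{\pi^2}{x_0^2}+\frac{e^y-16\pi^2y}{T^3}.$$
The last numerator is bounded below by an absolute constant. Thus
$$\Phi(\delta)=1+\frac{\pi^2}{x_0^2}+O(T^{-3})=1+\frac{\pi^2}{T^2}+\frac{6\pi^2\log T}{T^3}+O(T^{-3}).$$
On both sides of (6) we have $T=\frac12\log k+O(1)$ and $n^2=k^2(1+O(1/k))$. This proves (7). ∎

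## 6. Proof of Theorem 4

Put $\mu=-6c-\kappa^2$, a continuous function on $\sigma$. We must show that $L\int_\sigma\mu\,ds\ge\ell_g^2$. In this section primes denote $d/ds$.

**Lemma 7.** *Let $y>0$ be smooth on $\sigma$, with $\int_\sigma y^{-2}ds=1$. If $y^3(\mu y-4y'')\le Y$ on $\sigma$ for a constant $Y$, then $Y\ge\ell_g^2$. In particular, $Y\ge0$.*

*Proof.* **Step 1: a curve near $\sigma$.** Let $\mathbf t$ and $\mathbf n$ be the unit tangent and inner unit normal of $\sigma$. Put $h=y^2$, and let $\Gamma$ be the curve $\sigma(s)+\epsilon h(s)\mathbf n(s)$ for small $\epsilon>0$. Its Euclidean curvature and its unit normal pointing away from $\sigma$ are
$$\kappa_\Gamma=\kappa+\epsilon(h''+\kappa^2h)+O(\epsilon^2),\qquad\nu=\big(1-\tfrac12\epsilon^2h'^2+O(\epsilon^3)\big)\mathbf n+O(\epsilon)\,\mathbf t .$$
Since $w$ is $C^3$, in the coordinates $(s,d)$ we have, uniformly in $s$,
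$$w_d=1-\kappa d+3cd^2+o(d^2),\qquad w_s=O(d^2).$$
The geodesic curvature of $\Gamma$ in the metric $g$ is therefore
$$\begin{aligned}\kappa_g=w\kappa_\Gamma+\partial_\nu w&=1-\tfrac12\epsilon^2\big(\mu h^2-2hh''+h'^2\big)+o(\epsilon^2)\\&=1-\tfrac12\epsilon^2y^3(\mu y-4y'')+o(\epsilon^2).\end{aligned}$$
Its $g$-length is $|\Gamma|=\epsilon^{-1}(1+o(1))$. Fix $Y_1>Y$. For small $\epsilon$,
$$\kappa_g\ge\beta:=1-\tfrac12\epsilon^2Y_1>0 .$$

**Step 2: an upper bound for area.** Give $Z_m$ the complete metric $F^*g$. For small $\epsilon$, the curve $\Gamma$ lies in the funnel $U$. It thus lifts to a noncontractible Jordan curve in $Z_{m/2}$, which we also call $\Gamma$. Let $Z^+$ be the closed half-cylinder bounded by $\Gamma$ on the side away from $t=0$. The $g$-distance $r$ to $\Gamma$ is proper and unbounded on $Z^+$.

Along a geodesic normal to $\Gamma$, the Jacobian $J$ of the normal exponential map satisfies $J_{rr}=-K_gJ$, $J(0)=1$ and $J_r(0)=-\kappa_g$. Since $K_g\ge-1$, Sturm comparison gives, before the cut point,
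$$0<J(r)\le\cosh r-\beta\sinh r .$$
This is the two-dimensional case of the Heintze–Karcher estimate [HK].

Since $r$ is unbounded, we must have $\beta\le1$, that is, $Y_1\ge0$. As $Y_1>Y$ was arbitrary, $Y\ge0$. Hence in fact $Y_1>0$, and $\beta=\tanh r_0$ for some $r_0>0$. Integrating the bound on $J$ gives, for $\eta>0$,
$$\operatorname{Area}_g\{r_0<r<r_0+\eta\}\le|\Gamma|\sqrt{1-\beta^2}\,\sinh\eta.\tag{16}$$

**Step 3: a lower bound for area.** Given $0<\delta<\eta/2$, smooth the 1-Lipschitz function $r$ to a function $\tilde r$ with $|\tilde r-r|<\delta$ and $|\nabla\tilde r|<1+\delta$. Consider a regular level set of $\tilde r$ at a value in $(r_0+\delta,\ r_0+\eta-\delta)$. It is a finite union of disjoint Jordan curves, it lies in the region in (16), and it separates $\Gamma$ from the end of $Z^+$.

One of these curves is therefore noncontractible. Its image in $\Omega$ is freely homotopic to $\sigma$, so its length is at least $\ell_g$. By Sard's theorem and the coarea formula,
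$$(1+\delta)\operatorname{Area}_g\{r_0<r<r_0+\eta\}\ge(\eta-2\delta)\,\ell_g .$$
Combine this with (16), let $\delta\to0$, and then let $\eta\to0$. We obtain $\ell_g\le|\Gamma|\sqrt{1-\beta^2}$. The right side tends to $\sqrt{Y_1}$ as $\epsilon\to0$. Finally let $Y_1\downarrow Y$. ∎

*Proof of Theorem 4.* Let $V>\mu$ be a smooth function on $\sigma$, and put
$$E(y)=\int_\sigma(4y'^2+Vy^2)\,ds .$$
The lowest eigenvalue $\lambda_0$ of $-4\partial_s^2+V$ on $\sigma$ is positive. Otherwise its positive eigenfunction, normalized by $\int y^{-2}ds=1$, would satisfy
$$y^3(\mu y-4y'')=(\mu-V+\lambda_0)y^4<0$$
everywhere, contradicting Lemma 7. Hence $E$ is coercive on $H^1(\sigma)$.

Minimize $E$ over positive $y\in H^1(\sigma)$ with $\int y^{-2}ds\le1$. A subsequence of a minimizing sequence converges weakly in $H^1$, and uniformly, to some $y\ge0$. By Fatou's lemma, $\int y^{-2}ds\le1$. Since $y$ is $\frac12$-Hölder continuous, a zero of $y$ would make this integral diverge. Thus $y>0$, and $y$ is a minimizer. By scaling, $\int y^{-2}ds=1$.

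The Euler–Lagrange equation is
$$-4y''+Vy=Yy^{-3},\qquad Y=E(y).$$
So $y$ is smooth and $y^3(\mu y-4y'')\le Y$. Lemma 7 and the constant competitor $\sqrt L$ give
$$\ell_g^2\le Y\le E(\sqrt L)=L\int_\sigma V\,ds .$$
Letting $V\to\mu$ uniformly proves the first inequality of the theorem. The second follows from $L\int_\sigma\kappa^2ds\ge4\pi^2$. ∎
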